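# The Capacity Region of the FDD Massive Antenna Downlink with Interleaved Feedback, to Within a Vanishing Gap

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine the capacity region of a massive antenna downlink in which neither the base station nor the users know the channel in advance, there is no reciprocity, and feedback may be interleaved arbitrarily with transmission. The users may have different spatial covariances. For $U$ users and a coherence block of $T$ slots, the inner and outer bounds differ by $\mathcal O((U\log^5T/T)^{1/4})$ per user. The converse covers every adaptive training, feedback and coding scheme. The inner bound is achieved by a hybrid scheme that probes the channel underneath the data, with a feedback rate that may grow arbitrarily slowly. The usual multiplicative training penalty is therefore avoidable. For i.i.d. channels, $2T/3$ antennas asymptotically achieve the capacity of an unlimited array. At high transmit power, this capacity equals that of a system with perfect channel knowledge and $T/(3e)$ antennas.

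## I. Introduction

A large antenna array offers a gain proportional to its size, and hybrid analog-digital hardware can realize this gain with few radio-frequency (RF) chains [4]. The gain requires channel state information (CSI) at the base station (BS). With frequency-division duplexing (FDD), the CSI must be measured in the downlink and reported by the users. Training $N$ antennas takes $N$ of the $T$ slots of a coherence block, so full training leaves no time for data as $N$ approaches $T$. Whether massive arrays can work under FDD was singled out in [3] as the critical question of the area.

Most existing work separates pilots from data and optimizes within that architecture. Training lengths and achievable rates were studied in [5], [6], covariance information was exploited in [7], and the rate-distortion limit of feedback after finite training was studied in [9]. Santipach and Honig [8] considered a single user with $N$ and $T$ growing proportionally. They showed that the best fraction of the block to spend on training decays as $1/\log N$.

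Interleaved training, introduced by Koyuncu and Jafarkhani [2], lets feedback control the training while it is in progress. Zhang, Jing, Huang and Yang [1] developed it for hybrid single-user (SU) and multiple-user (MU) systems and obtained the outage probability of full training with much shorter average training. They assumed error-free estimation. Among their open problems are the effect of estimation errors and the joint design of training, feedback and transmission.

None of these results gives the best performance over all designs. The classical noncoherent capacity results [10], [11] assume no feedback, and they do not bound a BS that steers its beams within a block. Capacity with in-block feedback has been found for a binary model of beam pointing [12]. To our knowledge, it has not been determined for the Gaussian fading downlink, even asymptotically for one user.

This paper solves the joint design problem for large systems with rich scattering. It differs from [1] in three respects. First, all observations are noisy. Second, the time and power spent on learning the channel are charged to the data rate. Third, optimality is proved over all schemes. The contributions are as follows.

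- For SU and MU systems with user-dependent covariances, we find the capacity region to within a vanishing gap per user. The converse holds for every outage probability below one, even with a fully digital BS and unlimited feedback.
- We give a hybrid scheme that achieves the region. It adds a fixed probing sequence to the data and updates the data beams from feedback. With $b$ feedback bits per user per slot, for $b$ above a constant, the additional loss is $\mathcal O(2^{-b/2})$.
- For i.i.d. channels, we solve for the optimal probing profile and obtain explicit constants. The advantage over separate pilot and data phases grows without bound.

Superimposed pilots [13] and feedback-driven beam perturbation [14] are known ideas. The proofs also use the information-spectrum bound [15], the method of mixtures [16], layered dithering [17] and random binning [18]. The new results are the converse, the matching design and the capacity formulas.

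*Notation:* Logarithms are natural unless a base is shown. $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\preceq$ is the positive semidefinite order. $\mathbf X_t$ consists of the first $t$ columns of a signal matrix $\mathbf X$, and $\mathbf E_m$ consists of the first $m$ columns of $\mathbf I_N$. We write $x^+=\max\{x,0\}$. The letter $C$ denotes constants that depend only on the parameters $\kappa,P,\epsilon$ below and may change between occurrences.

## II. System Model and Problem Statement

### A. System Model

*1) Channel Model:* A BS with $N$ antennas serves $U$ single-antenna users over a block of $T\ge3$ slots. User $u$ receives
$$y_{u,t}=\mathbf x_t^H\mathbf h_u+z_{u,t},\qquad t=1,\dots,T.$$
The channels $\mathbf h_u\sim\mathcal{CN}(\mathbf 0,\mathbf R_u)$ and noises $z_{u,t}\sim\mathcal{CN}(0,1)$ are mutually independent. The covariances are known, but nobody knows the realizations. For a constant $\kappa\ge1$, we assume
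$$N\ge T/\kappa,\qquad \|\mathbf R_u\|\le\kappa,\qquad [\mathbf R_u]_{ii}\ge1/\kappa\quad\text{for all }u,i.\tag{1}$$
There is no upper bound on $N$. The covariance conditions hold for i.i.d. channels. They also hold for the beamspace model of [1] with $L=cN$ paths of known directions, whose covariances have unit diagonal and norm $1/c$.

*2) Feedback, Hybrid Precoding and Outage Probability:* User $u$ has an independent message, uniform on $\lceil e^{T\rho_u}\rceil$ values, which it decodes from $\mathbf y_u=(y_{u,1},\dots,y_{u,T})^{\mathsf T}$. An *outage* occurs if any user decodes incorrectly. The input $\mathbf x_t$ is any function of the messages and the feedback received so far, subject to
$$\|\mathbf X\|_F^2\le PT,\qquad \mathbf X=[\mathbf x_1,\dots,\mathbf x_T].\tag{2}$$

As in [1], feedback is instantaneous and error-free. With *ideal feedback*, the BS learns all past received samples. With *$b$-bit feedback*, each user sends at most $bT$ bits per block, computed from its past samples. Shared randomness is allowed. It can always be fixed to a value that does not increase the outage probability.

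Every vector is a linear combination of two vectors with unit-modulus entries. Hence two RF chains with freely adjustable phase shifters can form any beam [4]. Our scheme uses $2U+2$ RF chains, and only two of them change their phases in every slot. The converse imposes no hardware constraint.

### B. Pilot-Based Training and Existing Schemes

For i.i.d. channels, $\tau T$ dedicated pilots provide an array gain of about $\tau T$ at best. Ignoring estimation errors and pilot energy, the usual rate expression per user is
$$(1-\tau)\log\Big(1+\frac{P\tau T}{(1-\tau)U}\Big).$$
For fixed $P$ and large $T/U$, its maximum over $\tau$ is
$$\log(T/U)-\log\log(T/U)+\mathcal O(1).\tag{3}$$
This is the tradeoff underlying [8].

### C. Motivations of This Work

A dedicated pilot displaces a data symbol worth about $\log(T/U)$ nats. A probe added to a data symbol only raises the noise level by a bounded factor. Moreover, the BS knows the data, so it can recover the response to the probe from the feedback. Two quantities describe this exchange:
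$$g_{u,t}(\mathbf X)=\operatorname{tr}\{\mathbf R_u\mathbf X_t(\mathbf I+\mathbf X_t^H\mathbf R_u\mathbf X_t)^{-1}\mathbf X_t^H\mathbf R_u\},$$
$$d_u(\mathbf X)=\log\det(\mathbf I+\mathbf X^H\mathbf R_u\mathbf X).$$
The first is the array gain acquired by time $t$, with $g_{u,0}=0$. The second is the uncertainty that probing adds to the user's observations.

**Definition 1.** A *design* is a deterministic probe matrix $\mathbf A=[\mathbf a_1,\dots,\mathbf a_T]$ together with powers $p_u\ge0$ satisfying $\|\mathbf A\|_F^2/T+\sum_up_u\le P$. Its rates are
$$r_u(\mathbf A,\mathbf p)=\log p_u+\frac1T\sum_{t=1}^T\log g_{u,t}(\mathbf A)-\frac{d_u(\mathbf A)}T,\tag{4}$$
where $\log 0=-\infty$.

We will show that these rates describe the whole capacity region.

## III. Interleaved Probing and Capacity Analysis

### A. Proposed Interleaved Probing and Transmission

Fix a design and a feedback accuracy $\sigma\in[0,1]$. Define
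$$\delta=\Big(\frac{U\log T}{T}\Big)^{1/4},\quad n=\lceil\delta T\rceil,\quad n_0=\lceil(\kappa^2+\kappa)\delta T\rceil,\quad K=\Big\lfloor\frac{T-n_0}{n+U}\Big\rfloor,\quad T'=Kn.$$
Let $\theta^2=1-C_1\delta$, where $C_1=C_1(\kappa,P)$ is sufficiently large, and set
$$p_u'=p_u+\frac\delta U,\qquad G_{u,t}=\max\{g_{u,t}(\mathbf A),\delta T\},\qquad \gamma_{u,k}^2=\frac{\theta^4G_{u,(k-1)n}}{1+\sigma^2}.\tag{5}$$
Write $\boldsymbol\Gamma_k=\operatorname{diag}(\gamma_{1,k},\dots,\gamma_{U,k})$.

Each message of User $u$ is assigned an independent codeword, uniform in the ball of radius $\theta\sqrt{T'p_u'}$ in $\mathbb C^{T'}$. Let $\mathbf c_u$ be the transmitted codeword and $\mathbf s_j=[c_{1,j},\dots,c_{U,j}]^H$.

The feedback gives the BS the received samples with added independent $\mathcal{CN}(0,\sigma^2)$ errors. Appendix C implements this with finitely many bits. From these samples the BS computes the posterior channel means, which form an $N\times U$ matrix.

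**Algorithm 1: Interleaved probing and transmission**

1. Send the columns of $\mathbf E_{n_0}$.
2. For $k=1,\dots,K$, do the following.
   - Collect feedback and compute the mean matrix $\mathbf M$. Choose $\mathbf V\in\mathbb C^{N\times U}$ with orthonormal columns whose span contains the columns of $\mathbf M$.
   - Calibrate by sending the columns of $\sqrt{\delta^2T/U}\,\mathbf V$. Collect feedback, compute the new mean matrix $\mathbf M'$, and put $\mathbf F=\mathbf V^H\mathbf M'$.
   - If $\mathbf F^H\mathbf F\succeq\boldsymbol\Gamma_k^2$, put $\mathbf W=\mathbf V\mathbf F^{-H}\boldsymbol\Gamma_k$. Otherwise put $\mathbf W=\mathbf 0$.
   - For $(k-1)n<j\le kn$, send $\theta\mathbf a_j+\varsigma_k\mathbf W\mathbf s_j$. The sign $\varsigma_k\in\{\pm1\}$ is chosen so that $\varsigma_k\operatorname{Re}\sum_j\mathbf a_j^H\mathbf W\mathbf s_j\le0$.
3. Leave any remaining slots idle. Each user decodes by the test (13) in Appendix C.

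### B. Capacity Region Analysis

**Theorem 1.** Fix $\kappa\ge1$, $P>0$ and $\epsilon\in(0,1)$. There are constants $\delta_0,C>0$ such that the following hold whenever (1) holds and $\delta\le\delta_0$. Put
$$\Delta=C\delta\log T=C\Big(\frac{U\log^5T}{T}\Big)^{1/4}.$$

(a) If any scheme, even with ideal feedback, supports rates $\rho_1,\dots,\rho_U$ with outage probability at most $\epsilon$, then some design satisfies
$$\rho_u\le r_u(\mathbf A,\mathbf p)+\Delta\qquad\text{for all }u.$$

(b) For every design and every $\sigma\in(0,1]$, Algorithm 1 supports
$$\rho_u=\big(r_u(\mathbf A,\mathbf p)-\Delta-\sigma^2\big)^+\qquad\text{for all }u,$$
with outage probability at most $C/T$ and $b=C+4\log_2(1/\sigma)$ feedback bits per user per slot. With ideal feedback, one may take $\sigma=0$.

*Proof:* See Appendices A–C. ∎

The gap vanishes when $U=o(T/\log^5T)$ and $b\to\infty$, however slowly. Coding across blocks adds only time sharing.

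**Corollary 1.** Under the assumptions of Theorem 1, allow coding over arbitrarily many independent blocks, each subject to (2). With ideal feedback, the Shannon capacity region is within $C\delta\log T$, in every coordinate, of the closed convex hull of
$$\{\boldsymbol\rho:\ 0\le\rho_u\le r_u(\mathbf A,\mathbf p)^+\text{ for all }u,\text{ for some design}\}.$$

*Proof:* See Appendix D. ∎

Theorem 1 has three consequences for system design.

- *There is no multiplicative training penalty.* Probe $\min\{N,T\}$ antennas in turn with power $P/2$, and take $p_u=P/(2U)$. Lemma 1 below then gives $r_u\ge\log(T/U)-C$ for every user, even when $N>T$.
- *The coherence time limits the array gain.* Since $g_{u,t}\le\kappa T$, no scheme exceeds an average rate of $\log(\kappa PT/U)+\Delta$ per user, however large $N$ is.
- *The probes need not adapt to the channel realization.* It suffices to adapt the data beams and their short calibration.

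## IV. Sum Capacity for I.I.D. Channels

Let $\mathbf R_u=\mathbf I$ and $\nu=\min\{N/T,1\}$. Define
$$c(P,\nu)=\sup_q\left\{\log\Big(P-\int_0^1q\Big)+\int_0^1\log\Big(\int_0^\tau\frac{q}{1+q}\Big)d\tau-\int_0^1\log(1+q)\right\}.\tag{6}$$
The supremum is over functions $q\ge0$ that vanish on $(\nu,1]$ and satisfy $\int q<P$. Here $q(\tau)$ is the power used to probe a new antenna at time $\tau T$.

**Theorem 2.** Under the assumptions of Theorem 1, let $C_{\rm sum}$ be the sum capacity with ideal feedback, either at outage probability $\epsilon$ or in the sense of Corollary 1.

(a) We have
$$\frac{C_{\rm sum}}U=\log\frac TU+c(P,\nu)+\mathcal O(\delta\log T).$$

(b) For $\nu\ge2/3$, the constant does not depend on $\nu$. For $\mu>0$, let $I=\int_0^\infty e^{-q-\mu q^2}dq$ and $B=(3+\mu+2\mu I)^{-1}$. Then
$$P=\frac1\mu+B\Big(1+I+\frac{1-I}{2\mu}\Big),\qquad c(P,\nu)=\log\frac B\mu-\frac B2\big(5+(1+2\mu)I\big),$$
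and every $P>0$ arises in this way.

(c) Let $s\ge1$ solve $\min\{\nu,2/3\}=(s+1)/D$, where $D=s^2+s+1$. Then
$$\lim_{P\to\infty}\big(c(P,\nu)-\log P\big)=-\log D+\frac{s^2\log s-s-2}{D}.$$
For $\nu\ge2/3$, this limit is $-\log(3e)$.

*Proof:* See Appendix E. ∎

Comparison with (3) shows a gain of $\log\log(T/U)-\mathcal O(1)$ per user over separate pilot and data phases. The optimal probing power decreases with time, and probing ends within the first two thirds of the block.

## V. Numerical Results and Discussions

With perfect CSI and $U\ll N$, the rate per user is asymptotically $\log(PN/U)$. It is therefore natural to define the effective antenna number $N_{\rm eff}=Te^{c(P,\nu)}/P$. The table evaluates Theorem 2(c), where $T\to\infty$ first and then $P\to\infty$.

| $N/T$ | $N_{\rm eff}/T$ | Loss from perfect CSI (bits per user per slot) |
|---|---|---|
| 0.099 | 0.064 | 0.62 |
| 0.238 | 0.103 | 1.21 |
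| 0.429 | 0.120 | 1.84 |
| 0.667 | 0.123 | 2.44 |

An array of about $0.43T$ antennas already provides 98% of the largest effective gain. For $N\ge2T/3$, Theorem 2(b) gives $N_{\rm eff}/T\approx0.076$ at $P\approx1.35$, and $N_{\rm eff}/T\approx0.113$ at $P\approx10.8$.

These numbers are limits computed from the formulas. The error term $\Delta$ has not been optimized and does not certify them for practical block lengths.

## VI. Conclusions

We determined the capacity region of the FDD massive antenna downlink to within a vanishing gap, over all training, feedback and transmission schemes. The rates in (4) balance the array gain acquired so far against the uncertainty created by probing. A hybrid BS achieves them by interleaving feedback with simultaneous probing and data transmission.

The results assume known covariances satisfying (1), $U=o(T/\log^5T)$, and a power constraint over the block. Exact limits for unknown sparse supports, for $U$ proportional to $T$, and for a fixed feedback rate are not obtained here.

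## Appendix A: Preliminary Lemmas

Throughout, $\delta_0$ is sufficiently small, which forces $T$ to be large. We repeatedly use $U\log T=\delta^4T$ and $\delta\ge T^{-1/4}$. If $K\le1/\delta$, then $KU\log T\le\delta^3T$. The constant $C_1$ is taken large enough that
$$n_0/T+\delta+\theta^2(P+\delta)\le P.\tag{7}$$

**Lemma 1.**

(a) $g_{u,t}(\mathbf X)$ and $d_u(\mathbf X)$ are nondecreasing functions of $\mathbf X_t\mathbf X_t^H$ and $\mathbf X\mathbf X^H$, respectively. Moreover, $g_{u,t}\le\kappa t$, $g_{u,t}(a\mathbf X)\ge a^2g_{u,t}(\mathbf X)$ for $0\le a\le1$, and $d_u([\mathbf X,\mathbf X'])\le d_u(\mathbf X)+d_u(\mathbf X')$.

(b) If $\mathbf X-\mathbf X'$ has rank at most $r$, then
$$|g_{u,t}(\mathbf X)-g_{u,t}(\mathbf X')|\le2\kappa r,\qquad d_u(\mathbf X')\le d_u(\mathbf X)+r\log(1+\kappa\|\mathbf X'\|_F^2).$$

(c) $g_{u,m}(\mathbf E_m)\ge m/(\kappa^2+\kappa)$ and $d_u(\mathbf E_m)\le\kappa m$.

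*Proof:* With $\mathbf Q=\mathbf R_u^{1/2}\mathbf X_t\mathbf X_t^H\mathbf R_u^{1/2}$, we have $g_{u,t}=\operatorname{tr}\{\mathbf R_u[\mathbf I-(\mathbf I+\mathbf Q)^{-1}]\}$. For $t=T$, also $d_u=\log\det(\mathbf I+\mathbf Q)$. These formulas and Fischer's determinant inequality give (a).

In (b), the two inverses differ by a matrix of rank at most $2r$ and norm at most one. This gives the first bound. The second follows from interlacing of the singular values of $\mathbf R_u^{1/2}\mathbf X$ and $\mathbf R_u^{1/2}\mathbf X'$.

For (c), put $\mathbf S=\mathbf E_m^H\mathbf R_u\mathbf E_m$. Since $\mathbf E_m^H\mathbf R_u^2\mathbf E_m\succeq\mathbf S^2$, the gain is at least $\operatorname{tr}\{\mathbf S^2(\mathbf I+\mathbf S)^{-1}\}$. Apply Jensen's inequality to the increasing convex function $x^2/(1+x)$, using $\operatorname{tr}\mathbf S\ge m/\kappa$. Finally, $d_u\le\operatorname{tr}\mathbf S\le\kappa m$. ∎

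Next consider any adaptive input. Thus $\mathbf x_t$ is a function of the past outputs and of a variable $\omega$ independent of the channels and noises. By induction with Bayes' rule, the channels are independent Gaussians given $\omega$ and the outputs up to time $t$. Their means are
$$\mathbf m_{u,t}=\mathbf R_u\mathbf X_t(\mathbf I+\mathbf X_t^H\mathbf R_u\mathbf X_t)^{-1}\mathbf y_u^t,$$
where $\mathbf y_u^t$ contains the first $t$ samples. Denote their covariances by $\mathbf C_{u,t}$, and put
$$v_{u,t}=1+\mathbf x_t^H\mathbf C_{u,t-1}\mathbf x_t,\qquad \xi_{u,t}=\frac{y_{u,t}-\mathbf x_t^H\mathbf m_{u,t-1}}{\sqrt{v_{u,t}}},\qquad \mathbf b_{u,t}=\frac{\mathbf C_{u,t-1}\mathbf x_t}{\sqrt{v_{u,t}}}.$$
Given the past, the innovations $\xi_{1,t},\dots,\xi_{U,t}$ are i.i.d. $\mathcal{CN}(0,1)$. The usual filtering identities hold on every sample path:
$$\mathbf m_{u,t}=\sum_{j\le t}\mathbf b_{u,j}\xi_{u,j},\qquad \sum_{j\le t}\mathbf b_{u,j}\mathbf b_{u,j}^H=\mathbf R_u-\mathbf C_{u,t}\preceq\kappa\mathbf I,\qquad \sum_{j\le t}\|\mathbf b_{u,j}\|^2=g_{u,t}(\mathbf X),\tag{8}$$
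$$\sum_{t\le T}\log v_{u,t}=d_u(\mathbf X),\qquad (\mathbf y_u^t)^H(\mathbf I+\mathbf X_t^H\mathbf R_u\mathbf X_t)^{-1}\mathbf y_u^t=\sum_{j\le t}|\xi_{u,j}|^2.\tag{9}$$

Let $\mathbf M_t=[\mathbf m_{1,t},\dots,\mathbf m_{U,t}]$. The next lemma shows that adaptation can neither inflate the estimates nor align those of different users.

**Lemma 2.** For every adaptive input, there is an event $\mathcal E$ of probability at least $1-1/T$ on which, for all $0\le s<t\le T$ and all $u$,
$$\big\|(\mathbf M_t-\mathbf M_s)^H(\mathbf M_t-\mathbf M_s)-\operatorname{diag}_u\big(g_{u,t}(\mathbf X)-g_{u,s}(\mathbf X)\big)\big\|\le C\delta^2T,$$
$$\Big|\sum_{t\le T}|\xi_{u,t}|^2-T\Big|\le C\delta^2T.$$
Here $C$ depends only on $\kappa$.

*Proof:* Fix $s,t$ and a unit vector $\mathbf a\in\mathbb C^U$. Put
$$\mathbf w=(\mathbf M_t-\mathbf M_s)\mathbf a,\qquad \mathbf S=\sum_{s<j\le t}\sum_u|a_u|^2\mathbf b_{u,j}\mathbf b_{u,j}^H.$$
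By (8), $\mathbf S\preceq\kappa\mathbf I$ and $\operatorname{tr}\mathbf S=\sum_u|a_u|^2(g_{u,t}-g_{u,s})\le\kappa T$.

For fixed $\boldsymbol\zeta$ and real or imaginary $\lambda$, successive conditioning gives
$$\mathrm E\exp\big(2\lambda\operatorname{Re}(\boldsymbol\zeta^H\mathbf w)-\lambda^2\boldsymbol\zeta^H\mathbf S\boldsymbol\zeta\big)=1.$$
Take $\lambda^2=\pm\delta^2$ and integrate over $\boldsymbol\zeta\sim\mathcal{CN}(\mathbf 0,\mathbf I)$. For the negative sign, Fubini's theorem applies because $\kappa\delta^2<1$. We obtain
$$\mathrm E\left[\frac{\exp\big(\pm\delta^2\mathbf w^H(\mathbf I\pm\delta^2\mathbf S)^{-1}\mathbf w\big)}{\det(\mathbf I\pm\delta^2\mathbf S)}\right]=1.$$
Use Markov's inequality and $\log\det(\mathbf I\pm\delta^2\mathbf S)\le\pm\delta^2\operatorname{tr}\mathbf S$. Except with probability $2e^{-x}$,
$$(1-\kappa\delta^2)(\operatorname{tr}\mathbf S-x/\delta^2)\le\|\mathbf w\|^2\le(1+\kappa\delta^2)(\operatorname{tr}\mathbf S+x/\delta^2).$$
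With $x=8U\log T$, this gives $|\|\mathbf w\|^2-\operatorname{tr}\mathbf S|\le(\kappa^2+16)\delta^2T$.

The unit sphere has a $1/4$-net of at most $81^U$ points. The norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on this net. A union bound over the net and over $s,t$ has total probability at most $2T^2\,81^UT^{-8U}\le2/T^2$. This proves the first assertion. The second is the Chernoff bound for sums of i.i.d. exponentials, with a union bound over users. ∎

It is convenient to use the regularized rates
$$\bar r_u(\mathbf A,\mathbf p)=\frac1T\sum_{t=1}^T\log(p_u'G_{u,t})-\frac{d_u(\mathbf A)}T\ \ge\ r_u(\mathbf A,\mathbf p).$$
Both $\log G_{u,t}$ and $\log(p_u'G_{u,t})$ are nondecreasing in $t$ and lie in $[0,C\log T]$. Hence they have the following *shift property*: moving each time index by at most $C\delta T$, or deleting $C\delta T$ terms, changes the sum over $t$ by at most $C\delta T\log T$.

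**Lemma 3.** For every design $(\mathbf A,\mathbf p)$, there is a design with $r_u(\tilde{\mathbf A},\tilde{\mathbf p})\ge\bar r_u(\mathbf A,\mathbf p)-C\delta\log T$ for all $u$.

*Proof:* Take $\tilde{\mathbf A}=[\mathbf E_{n_0},\theta\mathbf A_{T-n_0}]$ and $\tilde p_u=\theta^2p_u'$. This is a design by (1) and (7). Lemma 1 gives $g_{u,t}(\tilde{\mathbf A})\ge\theta^2G_{u,t-n_0}$ for $t\ge n_0$, and $\log(\tilde p_ug_{u,t}(\tilde{\mathbf A}))\ge-C\log T$ for $1\le t<n_0$. It also gives $d_u(\tilde{\mathbf A})\le d_u(\mathbf A)+\kappa n_0$. The shift property completes the proof. ∎

## Appendix B: The Proof of Theorem 1(a)

We may assume a deterministic scheme with ideal feedback. Let $\omega$ be the messages. In this appendix, split the block into $K\le1/\delta$ intervals of lengths $n_k\in[n,2n]$, ending at times $t_k$, $k=1,\dots,K$. A superscript $(k)$ denotes restriction to interval $k$.

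*Step 1: Information densities.* Condition on all messages and on the channels and noises of the users other than $u$. The inputs are then functions of the past of $\mathbf y_u$. Thus the conditional density of $\mathbf y_u$ is
$$f_u=\prod_t(\pi v_{u,t})^{-1}e^{-|\xi_{u,t}|^2}.$$
Let $f_0$ be the density under which the intervals are independent, each being an equal mixture of $\mathcal{CN}(\mathbf 0,j\mathbf I)$ over $j=1,\dots,T^2$. Put
$$i_u=\log\frac{f_u}{f_0(\mathbf y_u)},\qquad e_{u,k}=\frac{\|\mathbf y_u^{(k)}\|^2}{n_k}.$$

We have $\mathbf y_u^t-\mathbf X_t^H\mathbf m_{u,t}=(\mathbf I+\mathbf X_t^H\mathbf R_u\mathbf X_t)^{-1}\mathbf y_u^t$. By (9), its squared norm is at most $2T$ on $\mathcal E$. Using $(a+b)^2\le(1+\delta)a^2+(1+1/\delta)b^2$, we obtain
$$1+e_{u,k}\le\frac{1+\delta}{n_k}\big\|(\mathbf X^{(k)})^H\mathbf m_{u,t_k}\big\|^2+\frac5{\delta^2}.\tag{10}$$
By Lemma 2, the right side is at most $CT/\delta\le T^2$. Keep only the component $j=\lfloor e_{u,k}\rfloor+1$ of each mixture. On $\mathcal E$, this gives
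$$i_u\le\sum_kn_k\log(1+e_{u,k})-d_u(\mathbf X)+C\delta^2T.\tag{11}$$

*Step 2: Extracting a design from a sample path.* Fix a path in $\mathcal E$. Let $\boldsymbol\Pi$ be the projection onto the span of all $\mathbf m_{u,t_k}$. Its rank is at most $KU$. Define $\mathbf A=(\mathbf I-\boldsymbol\Pi)\mathbf X$, and define $G_{u,t}$ from this matrix by (5). Lemmas 1(b) and 2 give
$$d_u(\mathbf X)\ge d_u(\mathbf A)-C\delta^3T,\qquad \mathbf M_{t_k}^H\mathbf M_{t_k}\preceq\mathbf D_k:=(1+C\delta)\operatorname{diag}_u(G_{u,t_k}).$$
Consequently, $\mathbf M_{t_k}\mathbf D_k^{-1}\mathbf M_{t_k}^H\preceq\boldsymbol\Pi$. Define
$$p_{u,k}=\frac{\|(\mathbf X^{(k)})^H\mathbf m_{u,t_k}\|^2}{n_k[\mathbf D_k]_{uu}},\qquad p_u=\sum_k\frac{n_k}Tp_{u,k}.$$
Then $T\sum_up_u\le\|\boldsymbol\Pi\mathbf X\|_F^2\le PT-\|\mathbf A\|_F^2$, so $(\mathbf A,\mathbf p)$ is a design.

Since $G_{u,t_k}\delta/U\ge\delta^{-2}\log T\ge5/\delta^2$, inequality (10) yields
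$$1+e_{u,k}\le(1+C\delta)\,G_{u,t_k}\,(p_{u,k}+\delta/U).$$
Insert this into (11). Jensen's inequality for the powers and the shift property for the gains give $i_u/T\le\bar r_u(\mathbf A,\mathbf p)+C\delta\log T$. By Lemma 3, every path in $\mathcal E$ therefore has a design such that
$$i_u/T\le r_u(\tilde{\mathbf A},\tilde{\mathbf p})+C\delta\log T\qquad\text{for all }u.\tag{12}$$

*Step 3: Choosing the path.* Let $J_u=\lceil e^{T\rho_u}\rceil$, and let $\mathcal D_w$ be the decoding sets of User $u$. They are disjoint, so
$$\Pr\big[u\text{ is correct},\ e^{i_u}\le J_u/T^2\big]\le\sum_w\frac1{J_u}\int_{\mathcal D_w}\frac{J_u}{T^2}f_0\le\frac1{T^2}.$$
Hence, with probability at least $1-\epsilon-2/T>0$, the event $\mathcal E$ holds and $i_u>T\rho_u-2\log T$ for every $u$. Applying (12) to one such path proves (a). ∎

## Appendix C: The Proof of Theorem 1(b)

In Steps 1–4, the BS is given the samples with added independent $\mathcal{CN}(0,\sigma^2)$ errors. After dividing inputs and observations by $\sqrt{1+\sigma^2}$, Appendix A applies, with $\omega$ consisting of the messages and codebooks. Note that $K\le1/\delta$ and $T-T'\le C\delta T$.

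*Step 1: Power.* If $\mathbf W\ne\mathbf 0$, then $\mathbf W^H\mathbf W=\boldsymbol\Gamma_k(\mathbf F^H\mathbf F)^{-1}\boldsymbol\Gamma_k\preceq\mathbf I$. Calibration uses energy $K\delta^2T\le\delta T$. The signs $\varsigma_k$ make the cross terms nonpositive. The total energy is thus at most $n_0+\delta T+\theta^2(P+\delta)T$, and (2) always holds by (7).

*Step 2: Beam gains.* The data components of all inputs span at most $KU$ dimensions. By Lemma 1, the gain of the normalized inputs for User $u$ after calibration $k$ is at least
$$\frac{\theta^2G_{u,(k-1)n}-2\kappa KU}{1+\sigma^2}.$$
On $\mathcal E$, (8) and Lemma 2 give $\|\mathbf M'-\mathbf M\|^2\le\kappa U+C\delta^2T$. Since $(\mathbf I-\mathbf V\mathbf V^H)\mathbf M=\mathbf 0$,
$$\mathbf F^H\mathbf F\succeq\mathbf M'^H\mathbf M'-\|\mathbf M'-\mathbf M\|^2\mathbf I\succeq\frac{\theta^2-C\delta}{1+\sigma^2}\operatorname{diag}_u(G_{u,(k-1)n}).$$
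This $C$ does not depend on $C_1$. For large $C_1$, the right side dominates $\boldsymbol\Gamma_k^2$. Hence $\mathbf W^H\mathbf M'=\boldsymbol\Gamma_k$ for every $k$ on $\mathcal E$.

*Step 3: Leakage.* On $\mathcal E$, the sample of User $u$ in data slot $j$ of round $k$ is
$$\varsigma_k\gamma_{u,k}c_{u,j}+(\theta\mathbf a_j^H\mathbf h_u+\text{noise})+\varsigma_k(\mathbf W\mathbf s_j)^H(\mathbf h_u-\mathbf m_u').$$
The middle terms form a $\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma_u)$ vector, where
$$\boldsymbol\Sigma_u=\mathbf I+\theta^2\mathbf A_{T'}^H\mathbf R_u\mathbf A_{T'},\qquad\log\det\boldsymbol\Sigma_u\le d_u(\mathbf A).$$
We call the last terms the leakage.

The posterior covariance $\mathbf C_u'$ after calibration satisfies $\mathbf V^H\mathbf C_u'\mathbf V\preceq\frac{2U}{\delta^2T}\mathbf I$, because the calibration samples alone estimate $\mathbf V^H\mathbf h_u$ that accurately. Given $\omega$ and the BS's observations at that time, the leakage vector of round $k$ is centered Gaussian. Its conditional mean energies, summed over $k$, are at most $2PU/\delta^2$.

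The energy $Z$ of a circular Gaussian vector with $\mathrm EZ>0$ satisfies $\mathrm E e^{Z/(2\mathrm EZ)}\le2$. Thus $\Pr[Z>6\,\mathrm EZ\log T]\le2/T^3$. By a union bound over users and rounds, every user's total leakage energy is at most $12P\delta^2T$, except with probability $2/T^2$.

*Step 4: Decoding.* For a sign pattern $\boldsymbol\varsigma$, let $\mathbf L_{u,\boldsymbol\varsigma}$ be diagonal with entry $\varsigma_k\gamma_{u,k}$ in each data slot of round $k$. Let $\mathbf y_u'$ contain the data-slot samples. User $u$ selects the unique message whose codeword $\mathbf c$ satisfies
$$\big\|\boldsymbol\Sigma_u^{-1/2}(\mathbf y_u'-\mathbf L_{u,\boldsymbol\varsigma}\mathbf c)\big\|\le\sqrt{T'}/\theta\quad\text{for some }\boldsymbol\varsigma\in\{\pm1\}^K.\tag{13}$$
A user of rate zero needs no test. For large $C_1$, all transmitted codewords pass except with probability $C/T$. This follows from Step 3, $\boldsymbol\Sigma_u\succeq\mathbf I$, and the Chernoff bound for the whitened middle terms.

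Any other codeword is independent of $\mathbf y_u'$ and uniform in its ball. Comparing volumes, it passes with probability at most
$$2^Ke^{d_u(\mathbf A)}\prod_{k=1}^K\left(\frac{1+\sigma^2}{\theta^8p_u'G_{u,(k-1)n}}\right)^n\le\exp\big(-T[\bar r_u-\sigma^2-C\delta\log T]\big),$$
where we used the shift property. There are at most $e^{T\rho_u}$ such codewords, and $\bar r_u\ge r_u$. With a large enough constant in $\Delta$, a union bound gives outage probability at most $C/T$.

*Step 5: Finite-rate feedback.* For each real or imaginary part $y_i$ of a sample, the user and the BS share two fresh independent variables. One is a dither $D_i$, uniform on $[-\frac12,\frac12]$. The other is a step $\beta_i=\sqrt2\sigma\chi_i$, where $\chi_i^2$ is chi-squared with three degrees of freedom. Put
$$\ell_i=\operatorname{round}(y_i/\beta_i+D_i),\qquad \hat y_i=\beta_i(\ell_i-D_i).$$
Given $y_i$ and $\beta_i$, the error $\hat y_i-y_i$ is uniform on $[-\beta_i/2,\beta_i/2]$. The product of $\chi_i$ and an independent uniform variable on $[-1,1]$ is standard normal. Hence the errors are i.i.d. $\mathcal N(0,\sigma^2/2)$ and independent of $\omega$, the channels and the noises. This is the model of Steps 1–4. It remains to convey the integers $\ell_i$.

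The algorithm has $2K+1$ transmission phases, and the inputs of each phase are fixed when it starts. Consider one user and one phase, of length $m\le Cn$. Let $\alpha=\sum_j\|\mathbf a_j\|^2$ over its slots if it is a data phase, and let $\alpha=0$ otherwise.

Let $\hat\mu_i$ be the BS's prediction of $\hat y_i$ from the reconstructed samples of earlier slots, and put
$$\ell_i'=\ell_i-\operatorname{round}(\hat\mu_i/\beta_i+D_i).$$
The map $\boldsymbol\ell\mapsto\boldsymbol\ell'$ is a triangular bijection of $\mathbb Z^{2m}$ that the BS can evaluate on any candidate. Moreover,
$$1+|\ell_i'|\le\sigma^{-1}(1+|\hat y_i-\hat\mu_i|)(2+\sigma/\beta_i).$$

The prediction variances in the phase sum to at most $C(n+\alpha)$. In a data phase, this follows from $\|\mathbf R_u\|\le\kappa$ and the covariance bound of Step 3. In the other phases, the input energy is at most $Cn$. The normalized innovations have total energy at most $2m+2n$, except with probability $e^{-n}$. Cauchy–Schwarz then gives $\sum_i|\hat y_i-\hat\mu_i|\le C(n+\alpha)$.

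Also $\mathrm E(2+\sigma/\beta_i)<3$. By Markov's inequality, $\sum_i\log(2+\sigma/\beta_i)\le2m\log3+n$, except with probability $e^{-n}$. Outside these two events,
$$2\sum_i\log(1+|\ell_i'|)\le\Lambda:=C(n+\alpha)+4m\log(1/\sigma).\tag{14}$$
Since $\sum_{j\in\mathbb Z}(1+|j|)^{-2}<3$, at most $9^me^\Lambda$ integer vectors satisfy (14).

The user sends a random hash of $\boldsymbol\ell$ with $\lceil\log_2(9^me^{\Lambda+n})\rceil$ bits. The BS selects the vector satisfying (14) that has this hash. Until the first failure, the system coincides with that of Steps 1–4. The probability of any failure is at most $3U(2K+1)e^{-n}\le1/T$.

Summing the hash lengths over the phases gives at most $CT+4T\log_2(1/\sigma)$ bits per user. This proves (b). ∎

## Appendix D: The Proof of Corollary 1

For achievability, treat each block of Algorithm 1 as one use of a discrete channel for each user, with independent uniform inputs. By Fano's inequality, its mutual information is at least $(1-C/T)T\rho_u-\log2$. Independent random outer codes achieve these values simultaneously. Since $\rho_u\le C\log T$, the loss per slot is $\mathcal O(\log T/T)$. Time sharing gives the convex hull.

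For the converse, take a code over $H$ blocks with vanishing error probability. Define $i_{u,h}$ in block $h$ as in Appendix B, including the earlier blocks in $\omega$. Give User $u$ the other users' messages, channels and noises. Fano's inequality, with the product of the densities $f_0$ as auxiliary output law, gives
$$HT(\rho_u-o(1))\le\sum_h\mathrm E\,i_{u,h}.$$

In each block, (12) holds on $\mathcal E$. On every path, $f_u\le1$, and the components $j=T^2$ of $f_0$ give $i_{u,h}\le CT\log T+\|\mathbf y_u\|^2/T^2$. By (9), $\mathrm E\|\mathbf y_u\|^2\le(1+\kappa PT)T$. Thus the complement of $\mathcal E$ contributes at most $C\log T$ to each expectation. Averaging (12) over paths and blocks proves the claim. ∎

## Appendix E: The Proof of Theorem 2

*Part (a).* By Theorem 1 and Corollary 1, it suffices to maximize the average of (4). Equal data powers are optimal. Let $q_1\ge q_2\ge\cdots$ be the eigenvalues of $\mathbf A^H\mathbf A$. At most $\nu T$ of them are nonzero. Since $\mathbf A_t\mathbf A_t^H\preceq\mathbf A\mathbf A^H$ has rank at most $t$,
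$$g_{u,t}(\mathbf A)\le\sum_{j\le t}\frac{q_j}{1+q_j},\qquad d_u(\mathbf A)=\sum_j\log(1+q_j),\qquad\|\mathbf A\|_F^2=\sum_jq_j.$$
Probing antenna $t$ with power $q_t$ in slot $t$ attains these expressions, whether or not the $q_t$ are ordered. The maximum is therefore $\log(T/U)$ plus the discrete version of (6).

Given a continuous-time profile, average $w=q/(1+q)$ over intervals of length $1/T$. Both $q$ and $\log(1+q)$ are convex in $w$, so the costs do not increase. The gains at the right endpoints are preserved. Thus the discrete optimum is at least $c(P,\nu)$.

Conversely, turn an ordered sequence into a step function. Its cumulative gain is nondecreasing, and its value at time $1$ is at most $T$ times its value at time $1/T$. The integral in (6) is therefore at least the discrete sum minus $(1+\log T)/T$. This proves (a).

*The optimal profile.* For $\mu\ge0$, consider the concave functional
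$$\mathcal J_\mu(w)=\int_0^1\big[\log g(\tau)-\phi(w(\tau))\big]d\tau,\qquad g(\tau)=\int_0^\tau w,\qquad \phi(w)=\log(1+q)+\mu q.$$
Here $\phi'(w)=k(q):=(1+q)+\mu(1+q)^2$.

For $q_*\ge0$ and $B>0$, let $q$ decrease from $\infty$ at time $0$ to $q_*$ at time $\tau_*$ according to
$$d\tau=-B(1+q)\big(1+2\mu(1+q)\big)e^{-q-\mu q^2}\,dq,\tag{15}$$
and let $q=0$ afterwards. Differentiation shows that $g=B(1+q)e^{-q-\mu q^2}$ on $(0,\tau_*]$. Choose $B$ so that
$$1-\tau_*=g(\tau_*)k(q_*).\tag{16}$$
By (15), $d\tau/g=-dk$. Hence $\int_\tau^1g^{-1}$ equals $k(q(\tau))$ for $\tau\le\tau_*$, and is at most $k(q_*)$ for $\tau>\tau_*$.

For any competitor $\tilde w$, concavity and Fubini's theorem give
$$\mathcal J_\mu(\tilde w)-\mathcal J_\mu(w)\le\int_0^1\big(\tilde w(\tau)-w(\tau)\big)\Big[\int_\tau^1g^{-1}-k(q(\tau))\Big]d\tau.$$
The profile is therefore optimal among those supported on $[0,\nu]$ if $\tau_*=\nu$, or if $q_*=0$ and $\tau_*\le\nu$.

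*Part (b).* Take $q_*=0$ and $I_j=\int_0^\infty q^je^{-q-\mu q^2}dq$, so that $I_0=I$. Integration by parts gives $I_0+2\mu I_1=1$ and $I_j+2\mu I_{j+1}=jI_{j-1}$ for $j\ge1$. With (15), these yield
$$\tau_*=2B(1+\mu I),\qquad\int q\,d\tau=B(1+I+I_1),\qquad\int(q+\mu q^2)\,d\tau=\frac B2\big(5+(1+2\mu)I\big).$$
Condition (16) reads $1-\tau_*=B(1+\mu)$, which gives the stated $B$. Since $I<1$, we have $\tau_*<2/3$.

Put $P=1/\mu+\int q$. The tangent bound $\log x\le-\log\mu+\mu x-1$, applied to the data power, shows that this profile also maximizes (6). Its value is $\log(B/\mu)-\int(q+\mu q^2)$. Finally, $P$ is continuous in $\mu$, tends to $\infty$ as $\mu\to0$, and tends to $0$ as $\mu\to\infty$.

*Part (c).* As $P\to\infty$, $c(P,\nu)-\log P$ increases to the supremum of $\mathcal J_0$ over integrable profiles $q$. Take $\mu=0$ and $q_*=s-1$. Equations (15) and (16) give
$$Be^{-q_*}=\frac1D,\qquad\tau_*=\frac{s+1}D,\qquad g(\tau_*)=\frac sD,\qquad\int_0^{\tau_*}(q-q_*)\,d\tau=\frac{s+2}D.$$
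This profile is integrable, and it is optimal for the stated $s$. Its value is
$$-\tau_*\log D-\frac{s+2}D+(1-\tau_*)\log\frac sD=-\log D+\frac{s^2\log s-s-2}D.\qquad∎$$
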